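# Thermodynamic anomalies in overdamped systems driven at arbitrary speed

Claude

*Autonomous unpublished manuscript*

**Abstract.** Microscopic heat engines are usually analyzed in the overdamped approximation, which misses part of the heat and entropy production when the temperature varies. For general forces, the missing parts, called thermodynamic anomalies, are known only at leading order and only for driving much slower than velocity relaxation. We remove both restrictions. For forces and temperature fields that are smooth in space but arbitrary in time, we expand the instantaneous heat and entropy production rates to all orders in the inertia and prove error bounds independent of the driving speed. The coefficients involve only the protocol and the position distribution. The overdamped equation remains valid under fast driving, but its thermodynamics changes at order one: the heat anomaly depends on the force, and the entropy anomaly can be negative. The known anomalies for slowly varying and for spatially varying temperatures follow as special cases. As an application, we find a frequency, independent of the trap shape, above which an engine tuned by the overdamped theory consumes work.

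## Introduction

A single trapped colloid can operate as a heat engine [1,2]. Its velocity relaxes too quickly to be recorded in most experiments, so heat and entropy production (EP) are inferred from positions through overdamped stochastic thermodynamics [3,4].

This inference fails when the temperature is not constant, because the unobserved velocity also carries energy [5]. Celani et al. [6] found that a temperature gradient leaves a finite *anomaly* in the EP. For a time-dependent temperature, Awasthi, Park and Lee [7] derived the heat and EP anomalies in one dimension by a formal expansion. Their expressions require slow driving and depend on an exponent $z$ that distinguishes high viscosity from small mass. They also argued that the overdamped approximation breaks down once the temperature changes as fast as the velocity relaxes.

The closest rigorous result is due to Birrell [8], who obtained the small-mass limit of the time-integrated environmental entropy for fixed smooth protocols, with error $O(m^\beta)$ for $\beta<1/2$. The passage to the total EP remains formal there. For the dynamics itself, there are higher-order approximations [9], time-uniform limits [10] and limits in rapidly fluctuating environments [11]. Fast thermal driving has been analyzed for free and harmonically trapped particles [12–16] and for a force-free thermal wave [17]. To our knowledge, no expression for the anomalies covers general forces at arbitrary speed, although ideal engine cycles routinely contain temperature jumps.

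Here we derive such expressions in any dimension, allowing nonconservative forces and temperature gradients. No continuity in time is required of the force or the temperature. We give the rates explicitly through the order of the overdamped quantities, generate all higher orders by a recursion, and bound every remainder. One formula contains the anomaly of Ref. [7] for all $z$ and that of Ref. [6] for constant friction, together with new terms that appear under fast driving.

## Results

### Setup

We study the $d$-dimensional Langevin dynamics

$$
\dot x_t=v_t,\qquad m\dot v_t=f(x_t,t)-\gamma v_t+\sqrt{2\gamma T(x_t,t)}\,\dot W_t , \tag{1}
$$

where $W_t$ is a standard Wiener process, $\gamma$ is constant and $k_{\rm B}=1$. We measure length and energy in typical units $\ell$ and $T_*$, and time in units of $\tau_x=\gamma\ell^2/T_*$. Then $\gamma=1$, and the mass becomes $\epsilon=\tau_{\rm r}/\tau_x$, where $\tau_{\rm r}=m/\gamma$. Small mass and high viscosity both mean $\epsilon\ll1$.

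Set $\delta=\sqrt\epsilon$ and $u=\delta v$. The density $p(x,u,t)$ obeys

$$
\epsilon\partial_tp=\mathcal L^{\rm irr}p+\delta\mathcal L^{\rm rev}p,\qquad 
\mathcal L^{\rm irr}=\nabla_u\cdot(u+T\nabla_u),\quad \mathcal L^{\rm rev}=-u\cdot\nabla-f\cdot\nabla_u , \tag{2}
$$

where $\nabla$ acts on $x$. The mean rates of absorbed heat and total EP are [3,18]

$$
\dot Q_{\rm ud}=\frac1\epsilon\left\langle Td-|u|^2\right\rangle,\qquad 
\dot S_{\rm ud}=\frac1\epsilon\left\langle\frac{|u+T\nabla_u\ln p|^2}{T}\right\rangle . \tag{3}
$$

As in Ref. [7], the overdamped rates are evaluated on the observable position density $\rho=\int p\,du$:

$$
\dot Q_{\rm od}=-\int f\cdot J_{\rm od}\,dx,\qquad 
\dot S_{\rm od}=\int\frac{|J_{\rm od}|^2}{T\rho}\,dx,\qquad J_{\rm od}=f\rho-\nabla(T\rho). \tag{4}
$$

The anomalies are $\mathcal A_Q=\dot Q_{\rm ud}-\dot Q_{\rm od}$ and $\mathcal A_S=\dot S_{\rm ud}-\dot S_{\rm od}$.

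We make two assumptions on an interval $0\le t<t_{\rm f}\le\infty$.

**(A1)** The fields $f$ and $T$ are measurable in $t$ and smooth in $x$, with $0<T_-\le T\le T_+$. The value $f(0,t)$ and every spatial derivative of $f$ and $T$ of order at least one are bounded.

**(A2)** Every moment of $u_0$ is bounded. Either $f$ is bounded, or every moment of $x_t$ is bounded on the interval.

Given bounded initial moments, (A2) is automatic for finite $t_{\rm f}$. It also holds for $t_{\rm f}=\infty$ and small $\epsilon$ if the force is confining, meaning $x\cdot f\le C-c|x|^2$ with $c>0$ (Supplementary Section I).

Fix any $t_0>0$ to exclude the initial transient. Below, $O(\epsilon^n)$ denotes a quantity bounded by $C\epsilon^n$ for $\epsilon\le1$ and $t_0\le t<t_{\rm f}$. Unless further conditions are stated, **$C$ depends only on $d$, $n$, $t_0$ and the bounds in (A1) and (A2)**. The protocol may therefore jump, oscillate at any frequency, or depend on $\epsilon$. A system prepared in equilibrium is covered from the start of the driving by placing the time origin earlier.

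### Time scales and overdamped equations

Of the three time scales $\tau_{\rm r}$, $\tau_x$ and the driving time $\tau_{\rm tmp}$, we order only the first two. The velocity then retains a memory of the protocol, which we describe by the filters

$$
(\mathcal K_ng)(x,t)=\frac n\epsilon\int_{-\infty}^te^{-n(t-s)/\epsilon}g(x,s)\,ds,\qquad(\epsilon\partial_t+n)\mathcal K_ng=ng . \tag{5}
$$

The protocol may be continued to $t<0$ in any way that respects (A1). We need five filtered fields:

$$
\theta=\mathcal K_2T,\quad\theta_1=\mathcal K_1\theta,\quad\theta_2=\mathcal K_2\theta_1,\quad F=\mathcal K_1f,\quad b=\mathcal K_3(\theta\nabla\theta). \tag{6}
$$

The lagging temperature $\theta\in[T_-,T_+]$ sets the width of the velocity distribution. The true current $j=\int vp\,du$ involves $\theta_1$ instead. In the $L^1$ norm,

$$
j=J+O(\epsilon),\qquad J=F\rho-\nabla(\theta_1\rho). \tag{7}
$$

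Under fast driving, $J$ differs from $J_{\rm od}$ at order one, but this difference averages out of the position dynamics. Let $\rho_{\rm S}$ solve the ordinary overdamped equation $\partial_t\rho_{\rm S}=-\nabla\cdot[f\rho_{\rm S}-\nabla(T\rho_{\rm S})]$ with $\rho_{\rm S}(t_0)=\rho(t_0)$. Supplementary Section V shows that

$$
\int|\rho-\rho_{\rm S}|\,dx\le C\epsilon\,(1+t-t_0). \tag{8}
$$

The overdamped equation is thus valid at every driving speed. The breakdown reported in Ref. [7] comes from the choice of basis: a Maxwellian at temperature $\theta\ne T$ has infinitely many components in the Hermite basis built on $T$.

### Thermodynamic anomalies

The central result is that, for every protocol satisfying (A1) and (A2),

$$
\dot Q_{\rm ud}=\frac d2\langle\partial_t\theta\rangle-\int R\,dx+O(\epsilon), \tag{9}
$$

$$
\dot S_{\rm ud}=\frac d\epsilon\left\langle\frac{(T-\theta)^2}{T\theta}\right\rangle+\int\left[\frac{T|J|^2}{\theta^2\rho}+\frac{d+2}{6}\frac{T|b|^2}{\theta^4}\rho+\left(\frac1T-\frac T{\theta^2}\right)R\right]dx+O(\epsilon), \tag{10}
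$$

where

$$
R=\mathcal K_2\left[f\cdot J-\nabla\cdot(\theta J)-\frac d2J\cdot\nabla\theta+\frac{d+2}6\nabla\cdot(b\rho)\right]. \tag{11}
$$

In Eq. (11) the filter acts only on the fields multiplying $\rho$ and its derivatives, while $\rho$ is held at its present value. The rates therefore require the history of the protocol but only the current position density.

These formulas extend to all orders. For every $N\ge1$,

$$
\begin{aligned}
\dot Q_{\rm ud}&=\frac d2\langle\partial_t\theta\rangle+\sum_{n=0}^{N-1}\epsilon^n\mathcal Q_n+O(\epsilon^N),\\
\dot S_{\rm ud}&=\frac d\epsilon\left\langle\frac{(T-\theta)^2}{T\theta}\right\rangle+\sum_{n=0}^{N-1}\epsilon^n\mathcal S_n+O(\epsilon^N).
\end{aligned} \tag{12}
$$

Each coefficient is an $O(1)$ functional of the protocol and the present $\rho$, constructed in Methods. The proof is given in Supplementary Sections I–IV.

The first terms of Eqs. (9) and (10) are local versions of the known free-particle rates [15,16]. The integrals are as large as the overdamped rates and cannot in general be replaced by them. To see this, take a uniform temperature $T(t)$ and a static force, and let $I=\langle|\nabla\ln\rho|^2\rangle$ be the Fisher information. Then

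$$
\mathcal A_Q=\frac d2\dot\theta+(T-\theta_2)\langle\nabla\cdot f\rangle+O(\epsilon), \tag{13}
$$

$$
\mathcal A_S=\frac{d\,(T-\theta)^2}{\epsilon T\theta}+\left[\frac{\theta_2}T+\frac{T(2\theta_1-\theta_2)}{\theta^2}-2\right]\langle\nabla\cdot f\rangle+T\left(\frac{\theta_1^2}{\theta^2}-1\right)I+O(\epsilon). \tag{14}
$$

Both anomalies depend on the force, so the force independence found in Ref. [7] is special to slow driving.

The same is true of the inequality $\mathcal A_S\ge0$. Start in equilibrium at $T_a$ in a confining potential. Raise the bath temperature to a higher constant for a fixed multiple of $\tau_{\rm r}$, then hold it at the value $T_b$ that $\theta$ has reached. Just afterwards, $\theta=T=T_b$ and $T_a<\theta_1<T_b$, while $\rho$ has changed only by $O(\epsilon)$. Equation (14) gives

$$
\mathcal A_S=-\frac{I}{T_b}\left[(T_b-T_a)^2-(\theta_1-T_a)^2\right]+o(1), \tag{15}
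$$

which stays negative as $\epsilon\to0$. This is consistent with the exact bound $\dot S_{\rm ud}\ge\int|j|^2/(T\rho)\,dx$ [19], because that bound contains the true current.

### Slow driving and the exponent $z$

Let $\mu=\tau_{\rm r}/\tau_{\rm tmp}$, and suppose that each time derivative multiplies the bounds on the fields and their spatial derivatives by $O(\mu/\epsilon)$. The scaling of Ref. [7] corresponds to $\epsilon=\mu^{2-2z}$ with $0\le z\le1/2$. Expanding the filters gives (Supplementary Section VI)

$$
\begin{aligned}
\mathcal A_Q&=\frac d2\langle\partial_tT\rangle-\frac{\epsilon d}4\langle\partial_t^2T\rangle+\frac d2\int J_{\rm od}\cdot\nabla T\,dx+O(\mu),\\
\mathcal A_S&=\frac{\epsilon d}4\left\langle\left(\frac{\partial_tT}T\right)^2\right\rangle+\frac{d+2}6\left\langle\frac{|\nabla T|^2}T\right\rangle+O(\mu).
\end{aligned} \tag{16}
$$

The gradient term in $\mathcal A_S$ is the anomaly of Ref. [6]. For $d=1$ and uniform $T$, Eq. (16) proves the formulas of Ref. [7]. The terms containing $\ddot T$ and $\dot T^2$ have size $\mu^{2z}$, so they exceed the remainder for every $z<1/2$. The distinction between $z=0$ and $z>0$ thus reflects only where the series is cut, and $z$ need not be measured.

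For $z=1/2$, where Ref. [7] finds no EP anomaly, Eq. (12) supplies the first nonzero term. Take $T$ uniform and define

$$
V=J_{\rm od}/\rho,\quad A=\partial_tV+V\cdot\nabla V,\quad\mathsf S=\tfrac12(\nabla V+\nabla V^{\mathsf T}),\quad\mathsf E=\mathsf S+\frac{\dot T}{2T}\mathbb 1 .
$$

With $\partial_t\rho$ replaced by $-\nabla\cdot J_{\rm od}$ in all time derivatives,

$$
\begin{aligned}
\mathcal A_Q&=\frac d2\dot T+\epsilon\left[-\frac d4\ddot T+\frac12\partial_t\langle f\cdot V\rangle+\langle f\cdot A\rangle+T\langle\mathsf E:\nabla f\rangle\right]+O(\epsilon^2),\\
\mathcal A_S&=\epsilon\left[\frac d4\frac{\dot T^2}{T^2}-\frac2T\langle V\cdot A\rangle-\langle\mathsf S:\mathsf S\rangle\right]+O(\epsilon^2).
\end{aligned} \tag{17}
$$

The brackets do not vanish in general, so the error order in Eqs. (9) and (10) is sharp.

### Power of heat engine

Consider a confining potential $U(x)$ of any shape allowed by (A1), driven according to

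$$
f=-(1+\alpha\cos\omega t)\nabla U,\qquad T=T_0+T_1\cos\omega t,
$$

with $0<\alpha<1$ and $0<T_1<T_0$. We fix $\Omega=\omega\epsilon>0$, the frequency in units of $\gamma/m$. The mean output power $P$ equals the long-time average of the absorbed heat. Equation (9) yields (Supplementary Section VII)

$$
P_{\rm ud}=B\left[\frac{\alpha T_1(2-\Omega^2)}{(1+\Omega^2)(4+\Omega^2)}-\frac{\alpha^2T_0}{2(1+\Omega^2)}\right]+O(\epsilon). \tag{18}
$$

Here $B>0$ is the time average of $\langle|\nabla U|^2\rangle/T_0$, and the error constant may depend on $\Omega$.

The overdamped rate gives instead $P_{\rm od}=B(\alpha T_1-\alpha^2T_0)/2+O(\epsilon)$. Adding the heat anomaly of Ref. [7] leaves this unchanged, since that anomaly is a total time derivative. At the amplitude $\alpha=T_1/(2T_0)$ that maximizes $P_{\rm od}/B$,

$$
\frac{P_{\rm ud}}{P_{\rm od}}=\frac{4-5\Omega^2}{(1+\Omega^2)(4+\Omega^2)}+O(\epsilon). \tag{19}
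$$

For $\Omega>2/\sqrt5$, the device consumes work although the overdamped theory predicts an engine. This threshold is independent of the potential and the dimension.

### Estimation of kinetic energy

The same expansion determines the mean kinetic energy $E_{\rm K}=\langle|u|^2\rangle/2$ from position data at any driving speed:

$$
E_{\rm K}=\frac d2\langle\theta\rangle+\frac\epsilon2\int R\,dx+O(\epsilon^2). \tag{20}
$$

The exact balance $\dot E_{\rm K}=\dot Q_{\rm ud}+\int f\cdot j\,dx$ and Eq. (7) give

$$
\mathcal A_Q=\dot E_{\rm K}+\int f\cdot(J_{\rm od}-J)\,dx+O(\epsilon).
$$

Kinetic energy is therefore only one source of the heat anomaly. The other is the lag of the current, which survives averaging over a cycle and produces Eq. (19).

## Discussion

We have expressed the heat and EP rates of a strongly damped particle through its position density, to any order in the inertia and with errors independent of the driving speed. The only small parameter is $\tau_{\rm r}/\tau_x$. Fast driving enters through linear filters of the protocol, which can be computed without velocity measurements.

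The results concern mean rates, and we make no claim that the asymptotic series converge. We assumed constant scalar friction, so the matrix friction and magnetic fields treated for slow protocols in Ref. [8] are not covered. Equation (1) also neglects hydrodynamic memory, which would have to be added to describe liquids on the scale $\tau_{\rm r}$.

## Methods

### Brinkman's hierarchy with a lagging temperature

We build the Hermite hierarchy [20] on

$$
G=(2\pi\theta)^{-d/2}e^{-|u|^2/2\theta},
$$

which solves $\epsilon\partial_tG=\mathcal L^{\rm irr}G$ exactly. Expansion about an evolving Maxwellian goes back to Grad [21], and the elimination of $\partial_t\rho$ below follows the Chapman–Enskog treatment of Brownian motion [22,23]. Unlike that treatment, we never regard time derivatives of the protocol as small.

To a polynomial $\phi(x,\lambda,t)$ in $\lambda\in\mathbb R^d$, associate

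$$
\hat\phi=\phi(x,-\nabla_u,t)\,G,\qquad\int e^{\lambda\cdot u}\hat\phi\,du=e^{\theta|\lambda|^2/2}\phi . \tag{21}
$$

Under this Laplace transform, $\mathcal L^{\rm irr}$ becomes $T|\lambda|^2-\mathcal N$ with $\mathcal N=\lambda\cdot\nabla_\lambda$, and $\mathcal L^{\rm rev}$ becomes $f\cdot\lambda-\nabla\cdot\nabla_\lambda$. Using $\epsilon\partial_t\theta=2(T-\theta)$, we find

$$
\begin{gathered}
(\epsilon\partial_t-\mathcal L^{\rm irr})\hat\phi=[(\epsilon\partial_t+\mathcal N)\phi]^\wedge,\qquad\mathcal L^{\rm rev}\hat\phi=[\mathcal B\phi]^\wedge,\\
\mathcal B=f\cdot\lambda-\left(\nabla+\tfrac12|\lambda|^2(\nabla\theta)\right)\cdot(\nabla_\lambda+\theta\lambda).
\end{gathered} \tag{22}
$$

No time derivative of $T$ or $f$ appears.

Starting from $\mathcal C_0=1$, define differential operators in $x$, with coefficients polynomial in $\lambda$, by

$$
\mathcal G_k=(\mathcal B\mathcal C_{k-1})\big|_{\lambda=0},\qquad
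(\epsilon\partial_t+\mathcal N)\mathcal C_k=\mathcal B\mathcal C_{k-1}-\sum_{i=0}^{k-1}\mathcal C_i\mathcal G_{k-i}. \tag{23}
$$

Here $\partial_t$ acts on the coefficients. The right side vanishes at $\lambda=0$, and we solve the equation by applying $\mathcal K_n/n$ to its part of degree $n$. Thus $\mathcal C_k|_{\lambda=0}=0$ for $k\ge1$. Since $\mathcal B$ is odd in $\lambda$, induction shows that $\mathcal C_k$ has parity $(-1)^k$ and that $\mathcal G_k=0$ for odd $k$. The expansion of the density is

$$
p\sim\sum_{k\ge0}\delta^kp_k=\rho G h,\qquad p_k=[\mathcal C_k\rho]^\wedge=\rho Gh_k,\qquad h=1+\sum_{k\ge1}\delta^kh_k . \tag{24}
$$

### Coefficients of heat and EP

Let $e=\int(|u|^2-\theta d)\,p\,du$ and $\chi=\nabla_u\ln p+u/\theta$. Then $u+T\nabla_u\ln p=(1-T/\theta)u+T\chi$, and integration by parts gives $\int u\cdot\chi\,p\,du=e/\theta$. Equation (3) becomes, exactly,

$$
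\begin{aligned}
\epsilon\dot Q_{\rm ud}&=d\,\langle T-\theta\rangle-\int e\,dx,\\
\epsilon\dot S_{\rm ud}&=d\left\langle\frac{(T-\theta)^2}{T\theta}\right\rangle+\int\left(\frac1T-\frac T{\theta^2}\right)e\,dx+\langle T|\chi|^2\rangle .
\end{aligned} \tag{25}
$$

With $R_n=\Delta_\lambda\mathcal C_{2n+2}\rho\,|_{\lambda=0}$, the coefficients in Eq. (12) are

$$
\mathcal Q_n=-\int R_n\,dx,\qquad
\mathcal S_n=\int\left(\frac1T-\frac T{\theta^2}\right)R_n\,dx+\iint T\rho G\left[\frac{|\nabla_uh|^2}h\right]_{2n+2}dx\,du . \tag{26}
$$

The bracket $[\cdots]_k$ extracts the coefficient of $\delta^k$ with the $h_i$ held fixed.

---

# Supplementary Information

Constants $C,c>0$ may change from line to line. We write $\|\cdot\|_q$ for the $L^q$ norm of a random variable, with $q\ge2$.

## I. Bounds on the distribution

### A. Moments

Put $Z=(x,u)$, $\sigma=\sqrt{2T}$ and

$$
\Gamma(r)=(\Gamma_1,\Gamma_2)=\left(1-e^{-r/\epsilon},\ \delta^{-1}e^{-r/\epsilon}\right).
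$$

Variation of constants gives

$$
Z_t=\left(x_0+\delta\Gamma_1(t)u_0,\ e^{-t/\epsilon}u_0\right)+\int_0^t\Gamma(t-s)\otimes(f\,ds+\sigma\,dW_s). \tag{S1}
$$

The kernels satisfy $0\le\Gamma_1\le1$, $\int_0^\infty\Gamma_2=\delta$ and $\int_0^\infty\Gamma_2^2=1/2$. The Burkholder–Davis–Gundy (BDG) and Gronwall inequalities therefore bound $\|x_t\|_q$ on finite intervals. Moreover,

$$
\|u_t\|_q\le\|u_0\|_q+\delta\sup_{s\le t}\|f(x_s,s)\|_q+C,
$$

so (A2) bounds all moments of $u_t$.

For a confining force, set $y=x+\delta u$, so that $dy=f\,dt+\sigma\,dW$ and $|f(x,t)-f(y,t)|\le C\delta|u|$. For even $q$ and small $\delta$, Itô's formula and Young's inequality give

$$
\partial_t\langle|y|^q\rangle\le C-c\langle|y|^q\rangle+C\delta^q\langle|u|^q\rangle,\qquad
\epsilon\partial_t\langle|u|^q\rangle\le C-\langle|u|^q\rangle+C\delta^q\langle|y|^q\rangle .
$$

Adding these inequalities bounds $\langle|y|^q+\epsilon|u|^q\rangle$, and hence $\langle|x|^q\rangle$, for all time.

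### B. Derivatives

We show that for every multi-index $\nu$ and every $q$,

$$
\left\langle|\partial^\nu p/p|^q\right\rangle\le C,\qquad\left\langle|\partial^\nu\rho/\rho|^q\right\rangle\le C\qquad(t\ge t_0). \tag{S2}
$$

Ratios are set to zero where the density vanishes. The proof uses Malliavin calculus, previously applied to the small-mass limit in, e.g., Ref. [25]. We need two standard facts [24, Theorem 2.2.2 and Propositions 2.1.4–2.1.5].

1. Suppose that the coefficients of a stochastic differential equation are bounded at the origin and have bounded spatial derivatives of all positive orders. Its solution from a fixed point then has Malliavin derivatives $D^nZ$ of all orders, with all moments finite, and these obey the differentiated equations.
2. Let $\mathsf M=\int D_sZ\,(D_sZ)^{\mathsf T}ds$. If, in addition, $1/\det\mathsf M$ has all moments, then $Z$ has a smooth density and $\langle\partial^\nu\varphi(Z)\rangle=\langle\varphi(Z)H_\nu\rangle$ for test functions $\varphi$. Each $\|H_\nu\|_q$ is bounded in terms of finitely many moments of $1/\det\mathsf M$ and of $D^nZ$, $n\ge1$.

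Assume $t_0\le1$ without loss of generality, and condition on $Z_{t-t_0}$. We bound these moments uniformly in $\epsilon$ and in the conditioned state.

*Upper bounds.* On intervals of length at most one, BDG and Minkowski's inequality give, for adapted Hilbert-valued processes $X$ and $Y$,

$$
\left\|\int\Gamma_i(t-r)(X_r\,dr+Y_r\,dW_r)\right\|_q^2\le C\int\Gamma_i(t-r)^2\left(\|X_r\|_q^2+\|Y_r\|_q^2\right)dr . \tag{S3}
$$

Differentiate Eq. (S1) $n$ times and take $L^2$ norms in the differentiation times $s_1,\dots,s_n$. The result consists of terms $\Gamma(t-s_i)D^{n-1}\sigma(x_{s_i},s_i)$ and an integral of the form (S3) with $X=D^nf$ and $Y=D^n\sigma$. By the chain rule, $X$ and $Y$ are bounded multiples of $D^nx_r$ plus products of lower derivatives. Induction on $n$, for all $q$ at once, gives

$$
\|D^nx_t\|_q^2\le C+C\int\|D^nx_r\|_q^2\,dr ,
$$

and likewise at intermediate times. Gronwall's inequality bounds $D^nx$. Equation (S3) and $\int\Gamma_2^2\le1/2$ then bound $D^nu$.

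*Lower bound on $\mathsf M$.* Write

$$
D_sZ_t=\sigma(x_s,s)\,\Gamma(t-s)\otimes\mathbb 1+(\Xi_s^x,\Xi_s^u).
$$

Because $\Gamma_1$ increases, Gronwall's inequality gives $\|D_sx_r\|_q\le C\Gamma_1(r-s)$. Choose $0<\eta\le t_0$ and put $\kappa=\Gamma_1(\eta)$, so that $\eta/2\le\kappa\le1$. We have $\int_0^\eta\Gamma_1^2\ge\eta\kappa^2/3$ by concavity, and $\kappa/2\le\int_0^\eta\Gamma_2^2\le\kappa$. For $t-\eta\le s\le t$, Eq. (S3) implies

$$
\|\Xi^x_s\|_q^2\le C\eta\kappa^4,\qquad\|\Xi^u_s\|_q^2\le C\kappa^3 .
$$

The cosine of the angle between $\Gamma_1$ and $\Gamma_2$ in $L^2(0,\eta)$ is a continuous function of $\eta/\epsilon$. It is less than one, with limits $\sqrt3/2$ at zero and $0$ at infinity, so it is bounded away from one. Hence, for every unit vector $\xi=(\xi_1,\xi_2)$,

$$
\int_{t-\eta}^t\sigma^2|\Gamma_1\xi_1+\Gamma_2\xi_2|^2ds\ge4c\,n(\xi),\qquad n(\xi)=\eta\kappa^2|\xi_1|^2+\kappa|\xi_2|^2\ge\frac{\eta^3}4 .
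$$

The Cauchy–Schwarz inequality then gives $\xi\cdot\mathsf M\xi\ge(2c-\Upsilon)\,n(\xi)$, where

$$
\Upsilon=\int_{t-\eta}^t\left(\frac{|\Xi^x_s|^2}{\eta\kappa^2}+\frac{|\Xi^u_s|^2}\kappa\right)ds,\qquad\|\Upsilon\|_q\le C\eta .
$$

By Markov's inequality, the least eigenvalue of $\mathsf M$ is below $c\eta^3/4$ with probability at most $C_q\eta^q$. Since $\eta$ and $q$ are arbitrary, all moments of $1/\det\mathsf M$ are uniformly bounded.

Now average the integration-by-parts identity over the conditioned state. It identifies $(-1)^{|\nu|}\partial^\nu p/p$ with the conditional mean of $H_\nu$ given $Z_t$, so Jensen's inequality proves Eq. (S2) for $p$. Conditioning on $x_t$ proves it for $\rho$. The same argument, with $\Gamma_1=1$ and no $u$ component, applies to the overdamped diffusion.

## II. Remainder of the hierarchy

Set $w=1$ if $f$ is bounded and $w=1+|x|$ otherwise, and define

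$$
[\psi]_n=\sum_{|\nu|\le n}\iint(w+|u|)^n|\partial^\nu\psi|\,dx\,du .
$$

We write $\psi=\mathcal O(\delta^\beta)$ if $[\psi]_n\le C\delta^\beta$ on $[t_0,t_{\rm f})$ for every $n$ and every $t_0>0$. For functions of $x$ alone, $u$ is omitted. Section I shows that $p$ and $\rho$ are $\mathcal O(1)$. In particular, Eq. (2) holds in time-integrated form in these norms.

Call a function of $(x,t)$ *tame* if it and each spatial derivative are bounded by a constant times a power of $w$, uniformly in $t$ and $\epsilon$. Sums, products, spatial derivatives and filters preserve tameness, and $1/T$ and $1/\theta$ are tame. Thus $\mathcal C_k$ and $\mathcal G_k$ have tame coefficients, and $p_k=\mathcal O(1)$.

We claim that

$$
r_K\equiv p-\sum_{k=0}^K\delta^kp_k=\mathcal O(\delta^{K+1}). \tag{S4}
$$

We first prove by induction that $r_K=\mathcal O(\delta^\beta)$ for every $\beta<K+1$. This holds for $r_{-1}=p$. Assume it for $K-1$, and fix $0<\beta<K+1$. By Eq. (22),

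$$
\delta\mathcal L^{\rm rev}p=\sum_{k=1}^K\delta^k[\mathcal B\mathcal C_{k-1}\rho]^\wedge+\mathcal O(\delta^\beta).
$$

Integrating Eq. (2) over $u$ therefore gives

$$
\epsilon\partial_t\rho=\sum_{k=1}^K\delta^k\mathcal G_k\rho+\mathcal O(\delta^\beta).
$$

Insert both expressions into

$$
(\epsilon\partial_t-\mathcal L^{\rm irr})r_K=\delta\mathcal L^{\rm rev}p-\sum_{k=0}^K\delta^k\left[\big((\epsilon\partial_t+\mathcal N)\mathcal C_k\big)\rho+\mathcal C_k\,\epsilon\partial_t\rho\right]^\wedge .
$$

Equation (23) cancels all terms through order $\delta^K$, leaving a source of size $\mathcal O(\delta^\beta)$. Since $\int r_K\,du=0$, the source also has zero $u$-integral.

At fixed $x$, let $\mathcal U$ be the propagator of $\epsilon\partial_t-\mathcal L^{\rm irr}$ over a time $\epsilon s$. Its kernel started from $u$ is Gaussian, with mean $e^{-s}u$ and variance at least $T_-(1-e^{-2s})$ per component. For $s\ge1$, the kernels started from $u$ and from $0$ differ in $L^1$ by at most $C|u|e^{-s}$. For $s\le1$, we use that $\mathcal U$ contracts $L^1$. Therefore

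$$
\|\mathcal U\psi\|_{L^1}\le Ce^{-s}[\psi]_1\qquad\text{whenever }\int\psi\,du=0 .
$$

Duhamel's formula, started at $t_0/2$, now gives

$$
\|r_K\|_{L^1}\le Ce^{-t_0/2\epsilon}+C\delta^\beta\le C\delta^\beta .
$$

We recover weights and derivatives by interpolation, in the spirit of Ref. [26]. The Gagliardo–Nirenberg and Hölder inequalities read

$$
\|\partial^\nu\psi\|_{L^1}\le C\|\psi\|_{L^1}^{1-|\nu|/M}[\psi]_M^{|\nu|/M},\qquad
\|(w+|u|)^n\psi\|_{L^1}\le\|\psi\|_{L^1}^{1-n/M}[\psi]_M^{n/M}. \tag{S5}
$$

Since $r_K=\mathcal O(1)$ and $M$ is arbitrary, $r_K=\mathcal O(\delta^{\beta'})$ for every $\beta'<\beta$. This closes the induction. Finally, $r_K=\delta^{K+1}p_{K+1}+r_{K+1}$ proves Eq. (S4).

## III. Anomaly of heat rate

By Eq. (21), $\int(|u|^2-\theta d)\hat\phi\,du=\Delta_\lambda\phi|_{\lambda=0}$. Equation (S4) and parity thus give

$$
e=\sum_{n=0}^{N-1}\epsilon^{n+1}R_n+\mathcal O(\epsilon^{N+1}). \tag{S6}
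$$

With Eq. (25), this proves the heat expansion in Eq. (12).

To find $R_0$, note that

$$
\mathcal B\rho=\lambda\cdot[f\rho-\nabla(\theta\rho)]-\tfrac12|\lambda|^2(\lambda\cdot\theta\nabla\theta)\rho .
$$

The first step of Eq. (23) yields

$$
\mathcal C_1\rho=\lambda\cdot J-\tfrac16|\lambda|^2(\lambda\cdot b)\rho . \tag{S7}
$$

Since $p_0$ and $p_2$ are even in $u$, we obtain $j=J+\mathcal O(\epsilon)$, which is Eq. (7). The part of $\mathcal B\mathcal C_1\rho$ quadratic in $\lambda$ is

$$
(\lambda\cdot f)(\lambda\cdot J)-\lambda\cdot\nabla(\theta\,\lambda\cdot J)-\tfrac12|\lambda|^2J\cdot\nabla\theta+\tfrac13\lambda\cdot\nabla(\lambda\cdot b\rho)+\tfrac16|\lambda|^2\nabla\cdot(b\rho). \tag{S8}
$$

For $k=2$, the sum in Eq. (23) has no quadratic part because $\mathcal G_1=0$. Applying $\frac12\mathcal K_2\Delta_\lambda$ to Eq. (S8) gives $R_0=R$. This proves Eqs. (9) and (20).

## IV. Anomaly of entropy production

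### A. Expansion to all orders

Only the nonlinear term $\langle T|\chi|^2\rangle$ of Eq. (25) remains. Let $\mathcal P$ be the class of polynomials in $u$ and the ratios $\partial^\nu\rho/\rho$, with tame coefficients. It contains every $h_k$. By Section I, its elements have bounded moments of all orders under both $p$ and $\rho G$.

Set $h^{(K)}=\sum_{k\le K}\delta^kh_k$, and let $g$ be the formal series $\nabla_uh/h$ truncated after $\delta^K$. Since $h_0=1$, the components of $g$ lie in $\mathcal P$, and those of $\nabla_uh^{(K)}-gh^{(K)}$ lie in $\delta^{K+1}\mathcal P$. We have the identity

$$
p(\chi-g)=\rho G\left(\nabla_uh^{(K)}-gh^{(K)}\right)+(\nabla_u+u/\theta)r_K-gr_K .
$$

The first two terms are $O(\delta^{K+1})$ in $L^1$. For any $\varphi\in\mathcal P$, the bound $|r_K|\le p+\rho G|h^{(K)}|$ gives

$$
\iint|\varphi r_K|\le\|r_K\|_{L^1}^{1/2}\left(\iint\varphi^2|r_K|\right)^{1/2}\le C\delta^{(K+1)/2}. \tag{S9}
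$$

Hence $\langle|\chi-g|\rangle\le C\delta^{(K+1)/2}$. The third moment of $\chi-g$ is bounded by Eq. (S2), so

$$
\langle|\chi-g|^2\rangle\le\langle|\chi-g|\rangle^{1/2}\langle|\chi-g|^3\rangle^{1/2}\le C\delta^{(K+1)/4}.
$$

Combining this with Eq. (S9) for $\varphi=T|g|^2$, we find

$$
\langle T|\chi|^2\rangle=\iint T\rho G\,|g|^2h^{(K)}\,dx\,du+O(\delta^{(K+1)/8}).
$$

Through order $\delta^K$, the polynomial $|g|^2h^{(K)}$ agrees with the series $|\nabla_uh|^2/h$. Its odd orders are odd in $u$ and integrate to zero. Choosing $K\ge16(N+1)$ makes the error $O(\epsilon^{N+1})$. Together with Eqs. (25) and (S6), this proves Eqs. (12) and (26).

### B. Leading terms

Equation (S7) corresponds to

$$
h_1=\frac{u\cdot J}{\theta\rho}-\frac{(u\cdot b)\,[\,|u|^2-(d+2)\theta\,]}{6\theta^3}.
$$

The two terms are orthogonal Hermite polynomials of degrees one and three. A Hermite polynomial $H$ of degree $n$ satisfies $\int G|\nabla_uH|^2du=(n/\theta)\int GH^2du$. The numerator of the second term has mean square $2(d+2)\theta^3|b|^2$ under $G$. Therefore

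$$
\int G|\nabla_uh_1|^2du=\frac{|J|^2}{\theta^2\rho^2}+\frac{d+2}6\frac{|b|^2}{\theta^4},
$$

which proves Eq. (10).

For uniform $T$, integration by parts gives

$$
\int R\,dx=\left\langle\mathcal K_2(f\cdot F+\theta_1\nabla\cdot f)\right\rangle,\qquad
\int\frac{|J|^2}\rho dx=\langle|F|^2\rangle+2\theta_1\langle\nabla\cdot F\rangle+\theta_1^2I . \tag{S10}
$$

The same two expressions without filters equal $-\dot Q_{\rm od}$ and $T\dot S_{\rm od}$. For a static force, $F=f$, and subtraction gives Eqs. (13) and (14).

### C. Check with a harmonic trap

For $d=1$ and $f=-kx$, the moments $X=\langle x^2\rangle$, $Y=\langle xv\rangle$ and $\Theta=\langle u^2\rangle$ obey

$$
\dot X=2Y,\qquad\epsilon\dot Y+Y=\Theta-kX,\qquad\epsilon\dot\Theta+2\Theta=2T-2\epsilon kY .
$$

Thus $Y=\theta_1-kX+O(\epsilon)$ and $\Theta=\theta+\epsilon(k^2X-k\theta_2)+O(\epsilon^2)$. For a centered Gaussian state, the exact rates are

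$$
\epsilon\dot Q_{\rm ud}=T-\Theta,\qquad\epsilon T\dot S_{\rm ud}=\Theta-2T+\frac{T^2}{\Theta-\epsilon Y^2/X}.
$$

Substitution reproduces Eqs. (13) and (14) with $I=1/X$.

## V. Overdamped equation under rapid driving

Section III gives $\partial_t\rho=-\nabla\cdot J+\mathcal O(\epsilon)$, and in particular $\partial_t\rho=\mathcal O(1)$. By Eq. (5),

$$
f-F=\epsilon\partial_tF,\qquad T-\theta_1=\epsilon\partial_t(\theta_1+\theta/2).
$$

The field $\Psi=F\rho-\nabla[(\theta_1+\theta/2)\rho]$ is $\mathcal O(1)$ and therefore satisfies $\epsilon\partial_t\Psi=J_{\rm od}-J+\mathcal O(\epsilon)$. It follows that $\rho-\epsilon\nabla\cdot\Psi$ solves the overdamped equation with a source $\mathcal O(\epsilon)$. Duhamel's formula and $L^1$ contraction prove Eq. (8).

For uniform $T$, one may also evaluate Eqs. (4), (9) and (10) with $\rho_{\rm S}$ in place of $\rho$. On compact subintervals of $(t_0,t_{\rm f})$, this costs $O(\epsilon^\beta)$ for any $\beta<1$. Indeed, $\rho_{\rm S}$ obeys Eq. (S2) there, so Eqs. (8) and (S5) give $\rho-\rho_{\rm S}=\mathcal O(\epsilon^\beta)$. By Eq. (S10), the only nonlinear functional involved is $I$. For $M\ge1$, define

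$$
I_M[\rho]=\int\max_{|\xi|\le M}\left(2\xi\cdot\nabla\rho-|\xi|^2\rho\right)dx .
$$

Equation (S2) gives $0\le I-I_M\le C_qM^{-q}$ for every $q$, while $|I_M[\rho]-I_M[\rho_{\rm S}]|\le CM^2\epsilon^\beta$. Taking $M$ to be a small negative power of $\epsilon$ proves the claim. The same continuity allows $\rho$ to be replaced by the equilibrium density in Eq. (15).

## VI. Slowly changing temperature

For smooth protocols, repeated integration by parts gives

$$
\mathcal K_ng=\sum_{i<M}(-\epsilon\partial_t/n)^ig+\mathcal K_n(-\epsilon\partial_t/n)^Mg .
$$

Hence $T-\theta=\frac\epsilon2\partial_tT-\frac{\epsilon^2}4\partial_t^2T+O(\mu^3)$. Removing the filters from the integrals in Eqs. (9) and (10) costs $O(\mu)$. The total error is $O(\mu^3/\epsilon+\mu+\epsilon)$, which is $O(\mu)$ for $0\le z\le1/2$. This proves Eq. (16).

Now take $\mu=\epsilon$ and uniform $T$. By Sections II–IV, we may compute the rates from the series (24), which solves Eq. (2) order by order once $\partial_t\rho$ is eliminated. Expanding the filters introduces only integer powers of $\epsilon$. To leading order, Eqs. (S7) and (S8) give

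$$
\mathcal C_1\rho=\rho\,\lambda\cdot V,\qquad\mathcal C_2\rho=\tfrac12\rho\left[(\lambda\cdot V)^2-T\lambda\cdot\mathsf S\lambda\right].
$$

For $\zeta=u+T\nabla_u\ln p$ and $\Pi=\int u\otimes u\,p\,du$, it follows that

$$
\zeta=\delta V-\epsilon\mathsf Eu+\cdots,\qquad\Pi=T\rho\,\mathbb 1+\epsilon\rho(V\otimes V-T\mathsf E)+\cdots .
$$

The momentum balance $\epsilon\partial_tj+j=f\rho-\nabla\cdot\Pi$ then yields

$$
j-J_{\rm od}=\epsilon\left[-\rho A+T\nabla\cdot(\rho\mathsf E)\right]+O(\epsilon^2). \tag{S11}
$$

The heat formula in Eq. (17) follows from $\mathcal A_Q=\dot E_{\rm K}-\int f\cdot(j-J_{\rm od})\,dx$ and the series $E_{\rm K}=\frac d2\theta+\frac\epsilon2\langle f\cdot V\rangle+\cdots$.

For the EP, expand $\epsilon T\dot S_{\rm ud}=\langle|\zeta|^2\rangle$ about $\delta V$ and use $\int\zeta p\,du=\delta j$. This gives

$$
\mathcal A_S=\frac2T\int V\cdot(j-J_{\rm od})\,dx+\epsilon\langle\mathsf E:\mathsf E\rangle+O(\epsilon^2).
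$$

Insert Eq. (S11), integrate by parts, and use

$$
\mathsf E:\mathsf E-2\,\mathsf E:\mathsf S=\frac d4\frac{\dot T^2}{T^2}-\mathsf S:\mathsf S .
$$

The result is the EP formula in Eq. (17). Integrations by parts involving $1/\rho$ are justified by replacing it with $1/(\rho+\eta)$ and letting $\eta\to0$, with Eq. (S2) providing domination.

## VII. Heat engine

Write $\Lambda=1+\alpha\cos\omega t$, and let an overbar denote the average over a time window of length at least $1/\epsilon$. The mean energy and $\theta$ are bounded, so their changes contribute only $O(\epsilon)$ to such averages. For a tame function $\varphi(x)$, Section III gives

$$
\partial_t\langle\varphi\rangle=\theta_1\langle\Delta\varphi\rangle-(\mathcal K_1\Lambda)\langle\nabla U\cdot\nabla\varphi\rangle+O(\epsilon). \tag{S12}
$$

Every such $\langle\varphi\rangle$ thus has a bounded time derivative. The time average of its product with a bounded function of period $2\pi\epsilon/\Omega$ therefore factorizes up to $O(\epsilon)$. Filters preserve period means, so averaging Eq. (S12) yields

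$$
\overline{\langle\nabla U\cdot\nabla\varphi\rangle}=T_0\overline{\langle\Delta\varphi\rangle}+O(\epsilon).
$$

The choice $\varphi=U$ gives $\overline{\langle\Delta U\rangle}=B+O(\epsilon)$. The choice $\varphi=|x|^2/2$ gives $\overline{\langle x\cdot\nabla U\rangle}=T_0d+O(\epsilon)$, so $B$ is bounded away from zero for small $\epsilon$ by the Cauchy–Schwarz inequality.

Equations (9) and (S10) now give

$$
P_{\rm ud}=B\left(\overline{\Lambda\theta_1}-T_0\overline{\Lambda\mathcal K_1\Lambda}\right)+O(\epsilon).
$$

Since $\mathcal K_ne^{i\omega t}=ne^{i\omega t}/(n+i\Omega)$, the period means are

$$
\overline{\Lambda\theta_1}=T_0+\frac{\alpha T_1(2-\Omega^2)}{(1+\Omega^2)(4+\Omega^2)},\qquad
\overline{\Lambda\mathcal K_1\Lambda}=1+\frac{\alpha^2}{2(1+\Omega^2)}.
$$

This proves Eq. (18). Averaging $\dot Q_{\rm od}$ gives the same expression without filters, which is $P_{\rm od}$. Their ratio at $\alpha=T_1/(2T_0)$ is Eq. (19).
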